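\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\X{\mathcal X}\def\T{\mathcal T}
\def\e{{\bf e}}\def\bE{{\bf E}}\def\bmu{\boldsymbol\mu}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cC{\mathcal C}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cS{\mathcal S}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\Div}{div}

\title{Homogenization of thin-walled tissues with randomly distributed cells:\\ the Gibson--Ashby laws for Voronoi honeycombs and foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective elasticity tensor of a random Voronoi cellular solid is studied as its relative density $\rho$ tends to zero. Starting from linear elasticity in the walls, we prove the Gibson--Ashby laws: the effective Young's modulus is asymptotic to a positive constant times $\rho^3$ for honeycombs, $\rho^2$ for open-cell foams and $\rho$ for closed-cell foams. The constants are characterised by variational problems on the tessellation. The results include Poisson--Voronoi tessellations, where edges are arbitrarily short and cells arbitrarily large. Honeycombs and open-cell foams become incompressible in the limit, and their bulk moduli are computed exactly. In the Poisson case they are asymptotic to $\frac{\pi}{16}Y\rho$ and $\frac{189\sqrt3}{128\pi^3}Y\rho$, where $Y$ is the Young's modulus of the wall. The proofs use the dual Delaunay tessellation to construct both equilibrated stresses and inextensional displacements.
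\end{abstract}

\section{Introduction}

Wood, cork and parenchyma are cellular solids, in which the load is carried by walls that often fill a small fraction $\rho$ of the volume \cite{Gibson}. The stiffness of such a tissue depends strongly on whether the walls stretch or bend. The standard description is due to Gibson and Ashby \cite{GA}. The effective Young's modulus is taken to be proportional to $\rho^3$ for a honeycomb loaded in its plane, to $\rho^2$ for an open-cell foam, and to $\rho$ for a closed-cell foam with walls of uniform thickness. These laws come from dimensional analysis of one idealised cell. Real cells are irregular, and the usual model for them is a random Voronoi tessellation.

For this model the laws have been examined numerically. Random honeycombs were simulated in \cite{Silva,Zhu}. Roberts and Garboczi \cite{RG1,RG2} fitted the exponents $2.04$ for open-cell and $1.19$ for closed-cell Voronoi foams, and found that the former are nearly incompressible at low density. The influence of very short edges is discussed in \cite{HF}. Formulas for special geometries and upper bounds can be found in \cite{Christensen,Durand}. We are not aware of a proof of the three laws for Voronoi tessellations of this kind.

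Piatnitski and Ptashnyk \cite{PP} derived macroscopic equations for the biomechanics of a plant tissue with random cells. The geometry enters their momentum balance through an effective elasticity tensor, defined by a cell problem on the probability space. As a model of a thin-walled tissue they propose the $\delta$-neighbourhood of the faces of a Voronoi tessellation. Their analysis is for fixed $\delta$ and uniformly regular cells, and does not determine the size of this tensor. Here we find its asymptotics as $\delta\to0$, for this geometry and for the corresponding honeycombs and open-cell foams, without uniform regularity of the cells.

There are three difficulties. First, a linear lower bound requires equilibrated stresses supported in the walls. We write these down explicitly in terms of the Delaunay tessellation. Second, a bending-dominated upper bound requires displacements that shear the tissue without stretching any edge. We obtain them from divergence-free vector fields. Since displacing the ends of an edge of length $\ell$ transversally costs bending energy of order $\ell^{-3}$, the fields are made constant on the clusters where the geometry degenerates. Third, to show that the limits exist, we must approximate arbitrary fields of finite energy by local ones, although no uniform Korn inequality or extension operator is available. This is done in Lemmas~\ref{l:dense} and~\ref{l:approx}.

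Periodic thin structures have a well-developed theory, see \cite{CSJP,Zhikov,AS}. The closest work in the random setting is that of Zhikov and Piatnitski \cite{ZP} on random singular structures and measures, whose Palm measure framework we use. Several other ingredients are classical. The relation between self-stresses, convex liftings and reciprocal figures goes back to Maxwell \cite{Maxwell}; see \cite{Rybnikov} for higher dimensions and \cite{Whiteley96} for the related parallel redrawings. Averaging identities like those in Lemma~\ref{l:stress} appear in \cite{CFL}. We also use Beltrami stress functions, the Ces\`aro formula and Raviart--Thomas interpolation \cite{RT}. Modifying test functions on subcritical clusters is familiar from homogenization on percolation structures \cite{JKO}.

Section~\ref{s:model} describes the model and Section~\ref{s:main} states the theorems. Sections~\ref{s:apriori} and~\ref{s:conv} contain a priori estimates and convergence results. The stretching limit is derived in Section~\ref{s:stretch}, and the bending limit in Sections~\ref{s:approx} and~\ref{s:bend}. The Poisson constants are computed in Section~\ref{s:poisson}.

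\section{Microscopic model}\label{s:model}

Let $d\in\{2,3\}$ and let $\X$ be a stationary point process in $\R^d$, realised on the space $(\Omega,\mathcal F,\mathcal P)$ of configurations with translations $\T_x$. A random field, or a family of random quantities attached to geometric objects, is \emph{stationary} if it commutes with translations. We write $\EE$ for expectation, $\Lambda_L=(-L/2,L/2)^d$, and $\kappa_n$ for the volume of the unit ball in $\R^n$.

\begin{assumption}\label{a1}\
\begin{itemize}
\item[1.] The process $\X$ is ergodic.
\item[2.] Almost surely no $d+1$ points of $\X$ lie on a hyperplane and no $d+2$ lie on a sphere.
\item[3.] The variables $\dist(0,\X)$ and $\#(\X\cap\Lambda_1)$ have finite moments of all orders.
\end{itemize}
\end{assumption}

Let $\Sigma$ be the union of the $k$-dimensional faces of the Voronoi tessellation of $\X$, and put $n=d-k$. We consider \emph{honeycombs}, $(d,k)=(2,1)$, \emph{open-cell foams}, $(d,k)=(3,1)$, and \emph{closed-cell foams}, $(d,k)=(3,2)$. For $0<\delta\le1/2$ the solid, its indicator and its relative density are
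$$G_\delta=\{x:\dist(x,\Sigma)<\delta\},\qquad \chi_\delta=1_{G_\delta},\qquad \rho=\EE\chi_\delta .$$
A $k$-face $F$ belongs to $n+1$ cells. Their nuclei span an $n$-simplex $F^*$ of the Delaunay tessellation, orthogonal to $F$. The Delaunay $d$-simplex dual to a vertex $v$ is denoted by $T_v$; its circumcentre is $v$. Each edge $e=[v,v']$ is oriented lexicographically, and its unit tangent $\tau=\tau_e$ is the outer normal of $T_v$ on the facet $e^*$.

The wall material is homogeneous and isotropic, with $\mu>0$, $d\lambda+2\mu>0$ and
$$W(A)=2\mu|A|^2+\lambda(\tr A)^2,\qquad \nu=\frac{\lambda}{2\mu+(d-1)\lambda},\qquad Y=2\mu(1+\nu).$$
Let $\cD$ be the space of stationary smooth vector fields that are bounded together with each of their derivatives, and let $\e(u)=\sym\nabla u$. The effective elasticity tensor is defined, for symmetric $A$, by
\begin{equation}\label{eff}
\bE_\delta A\cdot A=\inf_{\varphi\in\cD}\EE\big[\chi_\delta\,W(A+\e(\varphi))\big].
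\end{equation}
This is the variational form of the cell problem for $\bE^{\rm hom}$ in \cite{PP}. By density, any stationary $\varphi$ with $\EE(|\varphi|^2+|\nabla\varphi|^2)<\infty$ is admissible in \eqref{eff}.

Some results need degenerate configurations to be sparse. Given $R\ge2$ and $\eta>0$, call a point $x$ \emph{regular} if
\begin{itemize}
\item[(a)] $\dist(y,\X)\le R$ for all $y\in B(x,10R)$;
\item[(b)] any $d+1$ points of $\X\cap B(x,20R)$ span a simplex of volume at least $\eta$, whose circumsphere is at distance at least $\eta$ from the other points of $\X\cap B(x,20R)$.
\end{itemize}
Let $\cI$ be the set of irregular points and $\cI_s$ its open $s$-neighbourhood. The connected components of $\cI_{10R}$ are called \emph{clusters}.

\begin{assumption}\label{a2}
For some $R$ and $\eta$, the largest diameter of a cluster meeting $B(0,1)$ has finite moments of all orders.
\end{assumption}

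\noindent{\bf Examples of random geometries}
\begin{itemize}
\item Poisson processes satisfy both assumptions. So does every process with a finite range of dependence that satisfies Assumption~\ref{a1}, such as a Mat\'ern hard-core process; see Lemma~\ref{l:peierls}.
\item Both assumptions hold for the perturbed lattice $\{j+z+z_j:j\in\mathbb Z^d\}$, where $z$ is uniform in $\Lambda_1$ and the $z_j$ are independent of $z$, i.i.d., bounded, and have a density.
\item The Voronoi example of \cite{PP} has uniformly separated and relatively dense nuclei. In general position it satisfies Assumption~\ref{a1}, and the number of faces meeting a unit ball is bounded.
\end{itemize}

\section{Main results}\label{s:main}

We begin with notation. For a stationary family $(f_F)$ indexed by faces, $\langle f_F\rangle$ is the expected sum of $f_F$ over the faces with barycentre in $\Lambda_1$. The Palm measure $\bmu$ of $\Sigma$ is given by
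$$\int f\,d\bmu=\EE\int_{\Sigma\cap\Lambda_1}f\,d\cH^k=\Big\langle\int_Ff\,d\cH^k\Big\rangle .$$
Let $N_s(x)$ be the number of $k$-faces meeting $\overline{B(x,s)}$, and put
$$a_F=\cH^n(F^*),\qquad m_j=\big\langle \cH^k(F)\,a_F^{\,j}\big\rangle .$$
Let $P_F$ be the orthogonal projection onto the tangent space of $F$, $P_F^\perp=I-P_F$, and $A_F=P_FAP_F$. The stretching energy is $W_F(A)=\min\{W(A'):A'_F=A_F\}$. Explicitly,
\begin{equation}\label{WF}
W_F(A)=Y(\tau\cdot A\tau)^2\quad(k=1),\qquad
W_F(A)=\frac{Y}{2(1-\nu)}(\tr A_F)^2+\frac{Y}{1+\nu}|A_F^D|^2\quad(k=2),
\end{equation}
where $A_F^D=A_F-\frac12(\tr A_F)P_F$. The \emph{stretching tensor} is defined by
\begin{equation}\label{Es}
\bE_sA\cdot A=\inf_{\varphi\in\cD}\int W_F(A+\e(\varphi))\,d\bmu .
\end{equation}

\begin{theorem}\label{t:stretch}
Let Assumption~\ref{a1} hold. Then $\rho/\delta^n\to\kappa_nm_0$ as $\delta\to0$, and the following holds for all symmetric $A$.
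\begin{itemize}
\item[(i)] For honeycombs and open-cell foams,
$$\lim_{\delta\to0}\rho^{-1}\bE_\delta A\cdot A=\frac{Y}{m_0m_2}(\tr A)^2 .$$
\item[(ii)] For closed-cell foams, $\bE_s$ is positive definite, and $c\delta|A|^2\le\bE_\delta A\cdot A\le C\delta|A|^2$ for all $\delta\le1/2$, with constants $c,C>0$. If in addition Assumption~\ref{a2} holds or $N_1$ is bounded, then $\rho^{-1}\bE_\delta\to m_0^{-1}\bE_s$.
\end{itemize}
\end{theorem}

For $k=1$ the resistance to shear comes from bending. By a \emph{rigid motion} we mean a map $x\mapsto b+Sx$ with $S$ skew-symmetric. Attach a rigid motion $r_v$ to each vertex, and put $\xi_e=r_{v'}-r_v$ for $e=[v,v']$. The family $r=(r_v)$ is a \emph{mechanism} if no edge is stretched, that is, $\xi_e(v)\cdot\tau_e=0$ for all $e$. Let $D_\tau$ be the unit ball of $\tau^\perp$. For skew-symmetric $H$ define the positive definite form
$$q(H)=\int_{D_\tau}\big(Y(\tau\cdot Hy)^2+\mu|P_e^\perp Hy|^2\big)\,dy .$$
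The energy of bending and torsion of an edge is
\begin{equation}\label{Be}
\cB_e(\xi_e)=\min\Big\{\int_eq(H)\,d\cH^1:\ \xi_e(x)=\int_eH(x')(x-x')\,d\cH^1(x')\ \text{ for all }x\Big\}.
\end{equation}
We say that the curvature $H$ \emph{represents} $\xi_e$. The constraint prescribes $\int_eH$ and the first moment of $H\tau$, so it can be met exactly when $\xi_e(v)\cdot\tau=0$. Smooth curvatures with compact support in the open edge are dense among those representing $\xi_e$.

A \emph{random mechanism} is a stationary family $\xi=(\xi_e)$ with $\langle\cB_e(\xi_e)\rangle<\infty$ which a.s.\ consists of the differences of a mechanism. Its mean strain, and the \emph{bending tensor}, are
\begin{equation}\label{Eb}
\bar A(\xi)=\Big\langle\int_{e^*}\sym(\xi_e\otimes\tau_e)\,d\cH^{d-1}\Big\rangle,\qquad
\bE_bA\cdot A=\inf\big\{\langle\cB_e(\xi_e)\rangle:\ \bar A(\xi)=A\big\}.
\end{equation}

\begin{theorem}\label{t:bend}
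Let $k=1$ and let Assumptions~\ref{a1} and~\ref{a2} hold. Then $\bE_b$ is finite and positive definite on trace-free symmetric matrices, and
$$\lim_{\delta\to0}\delta^{-d-1}\bE_\delta A\cdot A=\bE_bA\cdot A\qquad\text{whenever }\tr A=0 .$$
Moreover $\delta^{d+1}\bE_\delta^{-1}\to\bE_b^{-1}\Pi$, where $\Pi$ is the orthogonal projection onto trace-free matrices.
\end{theorem}

If the law of $\X$ is isotropic, then $\bE_\delta A\cdot A=K_\delta(\tr A)^2+2\mu_\delta|\Pi A|^2$. We denote the corresponding Young's modulus and Poisson's ratio by $Y_\delta$ and $\nu_\delta$.

\begin{theorem}\label{t:poisson}
Let $\X$ be a Poisson process. There are constants $C_1,C_2,C_3\in(0,\infty)$ such that the following holds as $\delta\to0$.
\begin{itemize}
\item[(i)] For honeycombs, $\ Y_\delta\sim4\mu_\delta\sim C_1Y\rho^3$, $\ K_\delta\sim\dfrac{\pi}{16}Y\rho$, and $\nu_\delta\to1$.
\item[(ii)] For open-cell foams, $\ Y_\delta\sim3\mu_\delta\sim C_2Y\rho^2$, $\ K_\delta\sim\dfrac{189\sqrt3}{128\pi^3}Y\rho$, and $\nu_\delta\to\dfrac12$.
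\item[(iii)] For closed-cell foams, $Y_\delta\sim C_3Y\rho$. The following limits exist, and with $\gamma=\dfrac{405\sqrt3}{256\pi}\approx0.872$,
$$\frac{2\gamma}{9(1-\nu)}\le\lim\frac{K_\delta}{Y\rho}\le\frac{2}{9(1-\nu)},\qquad
\frac{5\gamma}{6(7+5\nu)}\le\lim\frac{\mu_\delta}{Y\rho}\le\frac{7-5\nu}{30(1-\nu^2)} .$$
\end{itemize}
\end{theorem}

\begin{remark}
{\rm The optimal bulk modulus of a network of thin rods is $Y\rho/d^2$, see \cite{Durand}. Poisson disorder reduces it by the factor $\pi/4$ in the plane and by a factor of about $0.742$ in space. Since \eqref{eff} is monotone in $W$, the three exponents are the same for any stationary wall tensor that is bounded and uniformly elliptic. This includes the tensor of \cite{PP}, uniformly in the density of calcium-pectin cross-links. The theorems concern the linear effective tensor, so homogenization precedes the thin-wall limit and there is no prestress. We have no closed form for $C_1,C_2,C_3$.}
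\end{remark}

\section{A priori estimates}\label{s:apriori}

Assumption~\ref{a1} is in force from now on. A stationary field $M\ge1$ is called \emph{moderate} if $\sup_{B(0,1)}M$ has finite moments of all orders. The letter $M$ denotes a moderate field that may change from line to line, and $c,C$ denote deterministic positive constants. None of them depends on $\delta$ or $L$. When $M$ multiplies a quantity attached to a face, it is evaluated at the barycentre.

Sums and products of moderate fields are moderate. So is $x\mapsto\sup_{B(x,M'(x))}M$ for moderate $M$ and $M'$, as one sees by splitting according to the integer part of $M'$ and using the Cauchy--Schwarz inequality. By the Borel--Cantelli lemma,
\begin{equation}\label{growth}
\sup_{\Lambda_L}M=o(L^\epsilon)\qquad\text{a.s., for every }\epsilon>0 .
\end{equation}

\begin{lemma}\label{l:mod}
The number and the diameters of the Voronoi cells meeting $B(x,1)$, and the number and the circumradii of the Delaunay simplices meeting $B(x,1)$, are bounded by $M(x)$.
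\end{lemma}
\begin{proof}
Suppose a ball of radius at least $t\ge1$ has no point of $\X$ in its interior and touches $B(0,1)$. Then $\dist(\cdot,\X)\ge t$ somewhere in $B(0,t+1)$. Covering this ball by a bounded number of balls of radius $t/2$, we see that the probability is at most $C\mathcal P(\dist(0,\X)\ge t/2)$. Hence the radii of such empty balls are moderate. Every Delaunay simplex is inscribed in an empty ball, and every point of a Voronoi cell is the centre of an empty ball touching its nucleus. This bounds the sizes. All nuclei involved lie in $B(x,M(x))$, which bounds the numbers.
\end{proof}

In particular $m_j<\infty$, $N_1\le M$ and $|G_\delta\cap\Lambda_1|\le M\delta^n$. Dominated convergence gives $\rho/\delta^n\to\kappa_nm_0$. For a rigid motion $\xi$ attached to a face, let $|\xi|$ be the sum of $|\nabla\xi|$ and the modulus of its value at the barycentre. By \eqref{Be}, $|\xi_e|\le M\cB_e(\xi_e)^{1/2}$. Thus H\"older's inequality gives, for every random mechanism,
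\begin{equation}\label{coerc}
\langle|\xi_e|^p\rangle<\infty\quad(1\le p<2),\qquad|\bar A(\xi)|^2\le C\langle\cB_e(\xi_e)\rangle .
\end{equation}

Testing with a function in $C_c^\infty$ shows that the distributional gradient of a stationary integrable field has mean zero. Let $U$ be the field equal to $r_v$ on $T_v$. Then $\e(U)$ is the sum of the measures $\sym(\xi_e\otimes\tau_e)\cH^{d-1}|_{e^*}$. Consequently
\begin{equation}\label{mean}
\bar A(\xi)=A\quad\text{if $U-Ax$ is stationary and integrable.}
\end{equation}

Next we consider the geometry near a regular point $x$. By (a), the cells meeting $B(x,6R)$ have diameter at most $2R$. By (b), the possible configurations of $\X-x$ in $B(0,15R)$ form a relatively compact family, all of whose limits are in general position. Hence these cells are \emph{uniformly non-degenerate}: their number is bounded, their edge lengths and the distances between disjoint edges are at least $c$, and their plane and dihedral angles lie in $[c,\pi-c]$. The simplices dual to their vertices contain balls of radius $c$.

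For a cluster $\cC$ let $D_\cC$ be its diameter, $x_\cC$ the lexicographically smallest point of $\overline\cC$, and $B_\cC$ the closed ball with centre $x_\cC$ and radius $D_\cC$. Call $\cC\cap\cI_{8R}$ the \emph{core} of $\cC$. Fix a smooth radial probability density $\zeta$ supported in $B(0,1)$, and put $\theta_\cC=1_\cC\,(\zeta*1_{\cI_{9R}})$. This is a smooth function with compact support in $\cC$, uniformly bounded derivatives, and value $1$ on the core. An edge is called \emph{active} if it does not meet $\cI_{3R}$.

\begin{lemma}\label{l:peierls}\
\begin{itemize}
\item[(i)] If $e=[v,v']$ is not active, then $e\cup T_v\cup T_{v'}$ is contained in the core of a single cluster.
\item[(ii)] Under Assumption~\ref{a2}, $\sum_\cC D_\cC^4\,1_{B_\cC}\le M$.
\item[(iii)] Assumption~\ref{a2} holds if $\X$ has a finite range of dependence, and for the perturbed lattices of Section~\ref{s:model}.
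\end{itemize}
\end{lemma}
\begin{proof}
(i) Either $e\subset\cI$, or $e$ contains a regular point and has length at most $2R$. In both cases $e\subset\cI_{5R}$. If the circumradius of $T_v$ is at most $R$, the closed circumball lies in $\cI_{6R}$. If it exceeds $R$, then (a) fails at every point of that ball. The union of $e$ and the two circumballs is connected, which proves (i).

(ii) If $B_\cC$ meets $B(0,1)$ and $t\le D_\cC\le2t$, then $\cC$ meets $B(0,2t+2)$. A union bound over $Ct^d$ unit balls, and then over dyadic $t$, shows that the largest such $D_\cC$ has all moments. Clusters are disjoint and contain unit balls, so the number of such clusters also has all moments.

(iii) Partition $\R^d$ into cubes of side $R$, with $R$ larger than the range of dependence. Call a cube bad if it meets $\cI$. The probability that (a) fails somewhere in a given cube is at most $C\mathcal P(\dist(0,\X)>R/2)$, with $C$ independent of $R$. For fixed $R$, the probability that (b) fails somewhere in it tends to zero with $\eta$. Thus the probability of being bad can be made arbitrarily small, while the range of dependence, measured in cubes, stays bounded.

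A cluster of large diameter $t$ meeting $B(0,1)$ produces a self-avoiding chain of at least $ct/R$ bad cubes, with bounded steps, starting near the origin. A fixed proportion of these cubes are independent. Counting chains gives an exponential tail for $t$. For the perturbed lattice apply the same argument conditionally on $z$, with the cubes translated by $z$.
\end{proof}

Lower bounds will come from an averaging that is exact for walls of every orientation. Let $\alpha$ be the image of the uniform probability measure on the unit sphere of $\R^{n+2}$ under the projection onto $\R^d$; note that $n+2\ge d$. By Archimedes' theorem, the projection of $\alpha$ onto any $n$-dimensional subspace is the uniform distribution on its unit ball. Let $\alpha_\delta$ be the image of $\alpha$ under $z\mapsto\delta z$.

\begin{lemma}\label{l:avg}
For every stationary continuous field $f\ge0$,
$$\int N_{2\delta}^{-1}\,(f*\alpha_\delta)\,d\bmu\le(\kappa_n\delta^n)^{-1}\,\EE[\chi_\delta f].$$
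\end{lemma}
\begin{proof}
By stationarity the left-hand side equals $\EE[f\vartheta]$, where $\vartheta$ is the density of $(N_{2\delta}^{-1}\cH^k|_\Sigma)*\alpha_\delta$. The convolution of $\alpha_\delta$ with surface measure on a $k$-plane has density $(\kappa_n\delta^n)^{-1}$ on the $\delta$-neighbourhood of the plane. Only the $N_\delta(x)$ faces within distance $\delta$ of $x$ contribute to $\vartheta(x)$, and $N_{2\delta}\ge N_\delta(x)$ on $\overline{B(x,\delta)}$. Hence $\vartheta\le(\kappa_n\delta^n)^{-1}\chi_\delta$ a.e.
\end{proof}

Upper bounds will be reduced to a single cube.

\begin{lemma}\label{l:loc}
Let $u^0=Ax+\varphi^0$, with $\varphi^0$ admissible in \eqref{eff}. For every $L>0$,
$$L^d\,\bE_\delta A\cdot A\le\EE\inf_{\psi\in C_c^\infty(\Lambda_L)}\int_{\Lambda_L\cap G_\delta}W(\e(u^0+\psi))\,dx .$$
\end{lemma}
\begin{proof}
By separability and dominated convergence, the right-hand side is attained up to an arbitrarily small error by a measurable choice $\psi^\omega$ from a finite set of functions. The field $\varphi(x)=L^{-d}\int_{\R^d}\psi^{\T_y\omega}(x-y)\,dy$ belongs to $\cD$. Use $\varphi^0+\varphi$ in \eqref{eff}, and apply Jensen's inequality to the average over $y\in x-\Lambda_L$.
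\end{proof}

For the rest of this section let $k=1$. Let $r$ be a mechanism, and let each $\xi_e$ be represented by a smooth compactly supported curvature $H$. Write points near $e=[v,v']$ as $x=v+s\tau+y$ with $y\perp\tau$, and define the \emph{rod field}
\begin{equation}\label{rod}
u(x)=r_v(x)+\int_0^sH(t)(x-v-t\tau)\,dt+(b\cdot y)y-\tfrac12|y|^2b,\qquad b=\nu H(s)\tau .
\end{equation}
It equals $r_v$ near $v$ and $r_{v'}$ near $v'$. It therefore defines a smooth field in a neighbourhood of $\Sigma$, which depends linearly on $(r,H)$. Differentiation gives
$$\e(u)=\sym(Hy\otimes\tau)-\nu(\tau\cdot Hy)P_e^\perp+O(|y|^2).$$
So $\e(u)=0$ on $\Sigma$, and
\begin{equation}\label{rodenergy}
\lim_{\delta\to0}\delta^{-d-1}\int_{\{\dist(x,e)<\delta\}}W(\e(u))\,dx=\int_eq(H)\,d\cH^1 .
\end{equation}

Mechanisms are produced as follows. Let $V$ be a divergence-free field. Its fluxes through the $d+1$ facets of $T_v$ sum to zero, so there is a unique constant vector $\pi_vV$ with the same fluxes. For $e=[v,v']$ the flux through $e^*$ gives
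\begin{equation}\label{RT}
(\pi_{v'}V-\pi_vV)\cdot\tau_e=0 .
\end{equation}
Thus any rigid motions with $r_v(v)=\pi_vV$ form a mechanism.

\begin{lemma}\label{l:ref}
Let Assumption~\ref{a2} hold and let $\tr A=0$. There are a mechanism $r^0$, curvatures $H^0$ as above, and a smooth field $u^0=Ax+\varphi^0$ that coincides near $\Sigma$ with their rod field, such that $\xi^0,H^0,\varphi^0$ are stationary and
$$|H^0|+|\varphi^0|+|\nabla\varphi^0|+|\nabla^2\varphi^0|\le M,\qquad\bar A(\xi^0)=A .$$
In particular $|\e(u^0)|\le M\delta$ in $G_\delta$, and $\bE_\delta A\cdot A\le C\delta^{d+1}$.
\end{lemma}
\begin{proof}
The skew-symmetric field $\Psi_A(x)=d^{-1}(Ax\otimes x-x\otimes Ax)$ has row-wise divergence $Ax$. Put
$$V=Ax-\sum_\cC\Div\big(\theta_\cC\,\Psi_A(x-x_\cC)\big).$$
Then $\Div V=0$, and $V=Ax_\cC$ on the core of $\cC$. The field $V-Ax$ is stationary, and it is bounded by $M$ together with its first two derivatives. Let $r^0_v$ be the translation by $\pi_vV$. This is a mechanism by \eqref{RT}.

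If $e$ is not active, Lemma~\ref{l:peierls}(i) shows that $r^0_v=r^0_{v'}=V$ near $e$, and we take $H^0=0$. If $e$ is active, the geometry around it is uniformly non-degenerate, so $|\pi_vV-V(v)|+|\xi_e^0|\le M$. We represent $\xi^0_e$ by a curvature supported in the middle third of $e$ and bounded by $C|\xi^0_e|$ in $C^2$, chosen by a translation-invariant rule.

The rod field $u$ is then well defined in a neighbourhood of the active edges of a fixed width $c$, and there $u-V$ is bounded by $M$ in $C^2$. Let $\theta$ be a stationary cut-off with bounded derivatives, supported in this neighbourhood and equal to $1$ near the active edges. Put $u^0=V+\theta(u-V)$. Near an inactive edge $u=V$, so $u^0=u$ near all of $\Sigma$.

The identity $\bar A(\xi^0)=A$ follows from \eqref{mean}. Finally $\e(u^0)$ vanishes on $\Sigma$, so $|\e(u^0)|\le M\delta$ in $G_\delta$. Together with $|G_\delta\cap\Lambda_1|\le M\delta^{d-1}$ this gives the last estimate.
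\end{proof}

\section{Convergence results}\label{s:conv}

The first lemma replaces the Korn inequality.

\begin{lemma}\label{l:sub}
Consider either the Voronoi or the Delaunay tessellation. Let $U$ equal a rigid motion $r_T$ on each cell $T$, and write $\nabla_aU=\nabla r_T$ on $T$. Assume that the jumps $\xi_f$ of $U$ across the facets $f$ are stationary, that $\langle|\xi_f|^p\rangle<\infty$ for all $p<2$, and that $\e(U)$ has mean zero. Then a.s.\ one can subtract from $U$ a rigid motion, depending on $L$, so that for every moderate $M$
$$\big\|\,|U|+M|\nabla_aU|\,\big\|_{L^{5/2}(\Lambda_{2L})}=o(L^{1+2d/5})\qquad\text{as }L\to\infty .$$
\end{lemma}
\begin{proof}
Let $\hat u=U*\zeta$, and let $h(x)$ be a moderate multiple of the sum of $|\xi_f|$ over the facets meeting $B(x,2)$. If $x\in T$, every cell meeting $B(x,2)$ is joined to $T$ through such facets. Hence, with a suitable moderate factor,
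\begin{equation}\label{h}
|\hat u-r_T|+|\nabla\hat u-\nabla r_T|\le h(x)\quad\text{in }B(x,1).
\end{equation}
By H\"older's inequality, $\sup_{B(0,1)}h\in L^{3/2}(\Omega)$.

The field $\e(\hat u)$ is stationary, has mean zero and is bounded by $h$. By the ergodic theorem $\e(\hat u)(L\,\cdot)\rightharpoonup0$ in $L^{3/2}(\Lambda_3)$ a.s. Subtract a rigid motion so that $L^{-1}\hat u(L\,\cdot)$ is orthogonal to all rigid motions on $\Lambda_3$. By Korn's inequality this rescaled field tends to zero weakly in $W^{1,3/2}(\Lambda_3)$. Since $d\le3$, it tends to zero strongly in $L^{5/2}(\Lambda_3)$. Thus
$$\|\nabla\hat u\|_{L^{3/2}(\Lambda_{3L})}=O(L^{2d/3}),\qquad\|\hat u\|_{L^{5/2}(\Lambda_{3L})}=o(L^{1+2d/5}).$$
By \eqref{h}, both $|U-\hat u|$ and $|\nabla_aU|$ are bounded by $h_1(x)=h(x)+C\int_{B(x,1)}|\nabla\hat u|$. The $\ell^{5/2}$ norm of the suprema of $h_1$ over unit cubes is at most their $\ell^{3/2}$ norm, so $\|h_1\|_{L^{5/2}(\Lambda_{2L})}=O(L^{2d/3})$. We conclude by \eqref{growth}, because $2d/3<1+2d/5$.
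\end{proof}

The second lemma is the sharp lower bound for bending. It does not use Assumption~\ref{a2}.

\begin{lemma}\label{l:liminf}
Let $k=1$. Suppose that, along a sequence $\delta\to0$, $A_\delta\to A$ and $\delta^{-d-1}\bE_\delta A_\delta\cdot A_\delta\to J<\infty$. Then there is a random mechanism $\xi$ with $\bar A(\xi)=A$ and $\langle\cB_e(\xi_e)\rangle\le J$.
\end{lemma}
\begin{proof}
Choose $u_\delta=A_\delta x+\varphi_\delta$, with $\varphi_\delta\in\cD$, such that $\delta^{-d-1}\EE[\chi_\delta W(\e(u_\delta))]\to J$. For $k=1$ the measure $\alpha$ has a density proportional to $(1-|z|^2)^{-1/2}$ on the unit ball. The probability density $\beta=(d+1)(1-|z|^2)\alpha$ therefore satisfies $\nabla\beta=-(d+1)z\,\alpha$. Let $\tilde u=u_\delta*\delta^{-d}\beta(\cdot/\delta)$, and let $S$ be the skew-symmetric part of $\nabla\tilde u$.

Attach to each $x'\in\Sigma$ the rigid motion $r^\delta_{x'}(x)=\tilde u(x')+S(x')(x-x')$. Differentiating in $x'$ along an edge, we obtain
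\begin{equation}\label{cesaro}
\xi^\delta_e(x)=\int_e\big(g_\delta(x')+H_\delta(x')(x-x')\big)\,d\cH^1(x'),\qquad g_\delta=\e(\tilde u)\tau,\quad H_\delta=\partial_\tau S .
\end{equation}
The identity $\partial_lS_{ij}=\partial_j\e_{il}(\tilde u)-\partial_i\e_{jl}(\tilde u)$ gives
\begin{equation}\label{Hdelta}
H_\delta(x')=\frac{d+1}{\delta}\int\Big(\e(u_\delta)(x'+\delta z)\tau\otimes z-z\otimes\e(u_\delta)(x'+\delta z)\tau\Big)\,\alpha(dz).
\end{equation}
Hence $|g_\delta|^2+\delta^2|H_\delta|^2\le C|\e(u_\delta)|^2*\alpha_\delta$, and Lemma~\ref{l:avg} yields
$$\int N_1^{-1}\big(\delta^{-2}|g_\delta|^2+|H_\delta|^2\big)\,d\bmu\le C .$$
Since $N_1\le M$, along a subsequence $g_\delta\to0$ and $H_\delta\rightharpoonup H$ in $L^{3/2}(\bmu)$. Let $\xi_e$ be the rigid motion represented by $H$.

The pairs $(g,H)$ for which the motions \eqref{cesaro} a.s.\ sum to zero along all closed paths form a closed, hence weakly closed, subspace of $L^{3/2}(\bmu)$. So $\xi$ consists of the differences of a mechanism. The mean strain is a bounded linear function of $(g,H)$, and $\bar A(\xi^\delta)=A_\delta$ by \eqref{mean}. Therefore $\bar A(\xi)=A$.

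It remains to estimate $H$. For $x'\in e$ and $y\in D_\tau$ put $\mathsf a_\delta(x',y)=\delta^{-1}\e(u_\delta)(x'+\delta y)\tau$ if $N_{2\delta}(x')=1$, and $\mathsf a_\delta=0$ otherwise. The cross-sections used here are disjoint, and $W(B)\ge Y(\tau\cdot B\tau)^2+4\mu|P_e^\perp B\tau|^2$ for symmetric $B$. Hence a subsequence of $\mathsf a_\delta$ has a weak $L^2$ limit $\mathsf a$ with
\begin{equation}\label{abound}
\int\!\!\int_{D_\tau}\big(Y(\tau\cdot\mathsf a)^2+4\mu|P_e^\perp\mathsf a|^2\big)\,dy\,d\bmu\le J .
\end{equation}
Test \eqref{Hdelta} with a bounded stationary function that is uniformly Lipschitz along edges and supported in $\{N_t=1\}$ for some $t>0$. Such functions separate the elements of $L^{3/2}(\bmu)$. Write $z=s\tau+y$ and replace $x'$ by $x'-\delta s\tau$, which changes the test function by $O(\delta)$. The terms containing $s$ then cancel, because $\alpha$ is even in $s$, and $y$ is uniformly distributed in $D_\tau$. In the limit we obtain
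$$H=\frac{d+1}{\kappa_{d-1}}\int_{D_\tau}(\mathsf a\otimes y-y\otimes\mathsf a)\,dy .$$
Now $\int_{D_\tau}y\otimes y\,dy=\frac{\kappa_{d-1}}{d+1}P_e^\perp$. So $\tau\cdot Hy$ is the $L^2(D_\tau)$ projection of $\tau\cdot\mathsf a$ onto linear functions, and $P_e^\perp Hy$ is the projection of $2P_e^\perp\mathsf a$ onto infinitesimal rotations of $D_\tau$. By \eqref{abound}, $\langle\cB_e(\xi_e)\rangle\le\int q(H)\,d\bmu\le J$.
\end{proof}

\section{Derivation of the macroscopic stretching tensor}\label{s:stretch}

Write $\e_\Sigma(u)=P_F\e(u)P_F$. Let $\cS$ be the space of symmetric tangential fields $\sigma\in L^2(\bmu)$ orthogonal to $\e_\Sigma(\varphi)$ for all $\varphi\in\cD$. Equivalently, $\Div(\sigma\cH^k|_\Sigma)=0$ a.s. To see this, test with $\varphi(x)=\int g(\T_y\omega)\psi(x-y)\,dy$, where $g$ is bounded and $\psi\in C_c^\infty$; the converse follows by integration by parts. Let $W_F^*(\sigma)=\sup_B(2\sigma\cdot B-W_F(B))$. Orthogonal projection in \eqref{Es} gives
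\begin{equation}\label{dual}
\bE_sA\cdot A=\max_{\sigma\in\cS}\int\big(2\sigma\cdot A-W_F^*(\sigma)\big)\,d\bmu .
\end{equation}
We also put $\cS_1=\{\sigma\in\cS:\int N_1|\sigma|^2d\bmu<\infty\}$.

\begin{lemma}\label{l:stress}\
\begin{itemize}
\item[(i)] For $k=1$, the space $\cS=\cS_1$ is spanned by $\sigma=a_e\,\tau\otimes\tau$, and $\int\sigma\,d\bmu=I$.
\item[(ii)] For $k=2$, let $n_F$ be a unit normal to $F$ and $J_Fw=w\times n_F$. For every symmetric $B$, the field $\sigma^B=a_FJ_FBJ_F^T$ belongs to $\cS_1$, and $\int\sigma^Bd\bmu=(\tr B)I-B$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) An element of $\cS$ is a tension that is constant on each edge and balanced at each vertex $v$. The $d+1$ edges leave $v$ along the outer normals of $T_v$. Up to a factor, the only linear relation between these normals has the facet areas $a_e$ as coefficients. So the tension is $ta_e$. The factor $t$ is the same at all vertices because $\Sigma$ is connected, and it is deterministic by ergodicity.

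The stationary field equal to $v-x$ on $T_v$ has gradient $-I+\sum_e\cH^1(e)\,\tau\otimes\tau\,\cH^{d-1}|_{e^*}$. This gradient has mean zero, which gives $\int\sigma\,d\bmu=I$.

(ii) The convex function $\Phi(x)=\max_{x_i\in\X}(x\cdot x_i-|x_i|^2/2)$ has gradient $x_i$ in the cell of $x_i$. Hence $\nabla^2\Phi=\sum_Fa_F\,n_F\otimes n_F\,\cH^2|_F$. The mean of this measure is $I$, since $\nabla\Phi-x$ is stationary and integrable. With the Levi-Civita symbol and summation over repeated indices,
$$\sigma^B_{ij}\,\cH^2|_\Sigma=\epsilon_{ikl}\epsilon_{jmp}B_{km}\,\partial_l\partial_p\Phi .$$
The right-hand side is divergence-free, and its mean is $\epsilon_{ikl}\epsilon_{jml}B_{km}=(\tr B)\delta_{ij}-B_{ij}$. In both cases the stress belongs to $\cS_1$ because $a_F\le M$.
\end{proof}

\begin{lemma}\label{l:dense}
If $k=2$ and Assumption~\ref{a2} holds, then $\cS_1$ is dense in $\cS$.
\end{lemma}
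\begin{proof}
Let $\mathsf e\in L^2(\bmu)$ be symmetric, tangential and orthogonal to $\cS_1$. We must show that it is orthogonal to every $\sigma\in\cS$. The annihilator of $\e_\Sigma(\cD)\subset L^2(N_1^{-1}\bmu)$ is $\cS_1$. By the Hahn--Banach theorem there are $\varphi_j\in\cD$ with $\e_\Sigma(\varphi_j)\to\mathsf e$ in $L^2(N_1^{-1}\bmu)$. We may assume that the convergence also holds a.s.\ in $L^2_{\rm loc}(\Sigma)$.

\emph{Step 1: rigidity of regular cells.} Call a cell $Q$ regular if it contains a regular point. For smooth $u$, let $r_Q(u)$ be the rigid motion minimising $\sum_{F\subset\partial Q}\|P_F(u-r)\|^2_{L^2(F)}$. We claim that, for regular cells $Q,Q'$ with a common face and $F\subset\partial Q$,
\begin{equation}\label{rigid}
\|P_F(u-r_Q)\|_{H^1(F)}\le C\|\e_\Sigma(u)\|_{L^2(\partial Q)},\qquad|r_Q-r_{Q'}|\le C\|\e_\Sigma(u)\|_{L^2(\partial Q\cup\partial Q')} .
\end{equation}
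By Korn's inequality on $F$, there is a planar rigid motion $s_F$ with $\|P_Fu-s_F\|_{H^1(F)}\le C\|\e_\Sigma(u)\|_{L^2(F)}$. On an edge shared by $F$ and $F'$, the constant $(s_F-s_{F'})\cdot\tau$ is bounded by the strain on these two faces, by the trace theorem.

Suppose all these constants vanish. Three edges of $Q$, with independent directions, meet at each vertex $v$. So there is a vector $u_v$ with $P_Fu_v=s_F(v)$ for the three faces of $Q$ at $v$. Then $(u_v-u_{v'})\cdot(v-v')=0$ for any two vertices of a common face. The Dehn--Alexandrov theorem states that, on a convex polyhedron, such vertex velocities are the restriction of a rigid motion $r$, see \cite{Alexandrov,Whiteley84}. Thus $s_F=P_Fr$ for all $F$.

In general, therefore, the distance of $(s_F)$ from the families $(P_Fr)$ is bounded by a multiple of these constants. The bound is uniform by compactness, since the cells are uniformly non-degenerate and the kernel always has dimension six. This proves the first estimate. Each edge of $Q$ lies in two transversal faces of $Q$, so the first estimate controls all components of $u-r_Q$ on the edges of $Q$. Comparing $r_Q$ and $r_{Q'}$ on the edges of the common face gives the second.

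\emph{Step 2: a piecewise rigid field.} For a cluster $\cC$, let $\hat\cC\subset B_\cC$ be the complement of the unbounded component of $\R^3\setminus\cC$. It is open and connected, with connected complement. So $\partial\hat\cC\subset\partial\cC$ is connected, by the unicoherence of $\R^3$ \cite{Kuratowski}. These sets are nested or disjoint, and we keep only the maximal ones, which exist by Lemma~\ref{l:peierls}(ii). The cells meeting the $2R$-neighbourhood of $\partial\hat\cC$ are regular. There are at most $CD_\cC^3$ of them, and they are connected through common faces.

A cell $Q$ that is not contained in any $\hat\cC$ is regular, and on it we put $U_j=r_Q(\varphi_j)$. On the cells contained in $\hat\cC$ we put $U_j=r_{Q'}(\varphi_j)$, where $Q'$ is a cell containing $x_\cC\in\partial\hat\cC$. The field $U_j$ is stationary and integrable, so $\e(U_j)$ has mean zero.

Apply \eqref{rigid} along chains of regular cells. Each jump of $U_j$ is linear in $\varphi_j$ and bounded by $M$ times the $L^2$ norm of $\e_\Sigma(\varphi_j)$ on the faces of regular cells within distance $M$. The same bound holds for $\|P_F(\varphi_j-U_j|_Q)\|_{L^2(F)}$, $F\subset\partial Q$, whenever $Q$ meets the set
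$$\mathcal O=\R^3\setminus\bigcup\{x\in\hat\cC:\dist(x,\partial\hat\cC)\ge2R\}.$$
On regular cells $N_1\le C$. So, by H\"older's inequality, the jumps of $U_j$ converge in $L^p$ for every $p<2$, and they also converge a.s. Their limits are the jumps of a field $U$ to which Lemma~\ref{l:sub} applies.

\emph{Step 3: cut-off.} Take $\phi=\phi_1(\cdot/L)$, where $\phi_1\in C_c^\infty(\Lambda_{1/2})$ and $\int\phi_1=1$. Let $\hat\theta_\cC\in C_c^\infty(\hat\cC)$ have uniformly bounded gradient and equal $1$ at the points of $\hat\cC$ at distance at least $3R/2$ from $\partial\hat\cC$. Put $\tilde\phi=\phi-\sum\hat\theta_\cC(\phi-\phi(x_\cC))$. Then $\nabla\tilde\phi$ vanishes outside $\mathcal O$, and $|\tilde\phi-\phi|+|\nabla\tilde\phi|\le M/L$. For large $L$, $\tilde\phi$ is supported in $\Lambda_L$. For $\sigma\in\cS$ and any rigid motion $r$,
$$\int_\Sigma\tilde\phi\,\sigma\cdot\e_\Sigma(\varphi_j)\,d\cH^2=-\int_\Sigma(\varphi_j-r)\cdot\sigma\nabla\tilde\phi\,d\cH^2 .$$
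Normalise $U$ as in Lemma~\ref{l:sub}, and choose $r=r_j$ so that $U_j-r_j\to U$ on every cell. Write $\varphi_j-r_j=(\varphi_j-U_j)+(U_j-r_j)$, and note that $\sigma\nabla\tilde\phi$ is tangential. Letting $j\to\infty$ and using \eqref{growth}, we find for large $L$
$$\Big|\int_\Sigma\tilde\phi\,\sigma\cdot\mathsf e\,d\cH^2\Big|\le L^{-1}\|\sigma\|_{L^2(\Sigma\cap\Lambda_L)}\Big(\|MU\|_{L^2(\Lambda_{2L})}+L^{1/2}\|\mathsf e\|_{L^2(\Sigma\cap\Lambda_{2L})}\Big).$$
By Lemma~\ref{l:sub} and H\"older's inequality, $\|MU\|_{L^2(\Lambda_{2L})}=o(L^{5/2})$. So the right-hand side is $o(L^3)$. After division by $L^3$, the left-hand side tends to $|\int\sigma\cdot\mathsf e\,d\bmu|$ by the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stretch}]
\emph{Upper bound.} Fix $\varphi\in\cD$, put $u^0=Ax+\varphi$, and fix a realisation. On each face $F$ there is a smooth family of matrices $b(x')$ such that $W(\e(u^0)+\sym(bP_F^\perp))=W_F(\e(u^0))$. For $x'\in F$ and $y\perp F$ consider the field $b(x')y$. Multiply it by a cut-off in $x'$, supported in the relative interior of $F\cap\Lambda_1$, and by a narrow cut-off in $y$. Summing over the faces gives $\psi\in C_c^\infty(\Lambda_1)$, independent of $\delta$.

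Let $\delta\to0$, and then let the cut-offs in $x'$ increase to $1$. We obtain, a.s.,
$$\limsup_{\delta\to0}\,\inf_\psi\,\delta^{-n}\int_{\Lambda_1\cap G_\delta}W(\e(u^0+\psi))\,dx\le\kappa_n\int_{\Sigma\cap\Lambda_1}W_F(\e(u^0))\,d\cH^k .$$
The infimum is at most $M$, as the choice $\psi=0$ shows. Lemma~\ref{l:loc} and Fatou's lemma give $\limsup\delta^{-n}\bE_\delta A\cdot A\le\kappa_n\bE_sA\cdot A$.

\emph{Lower bound.} Let $\sigma\in\cS_1$, $\varphi\in\cD$ and $\tilde A=A+\e(\varphi*\alpha_\delta)$. By Jensen's inequality $W_F(\tilde A)\le W(A+\e(\varphi))*\alpha_\delta$. Also $2\sigma\cdot\tilde A\le N_{2\delta}^{-1}W_F(\tilde A)+N_{2\delta}W_F^*(\sigma)$, and $\sigma$ is orthogonal to $\e(\varphi*\alpha_\delta)$. Lemma~\ref{l:avg} gives
\begin{equation}\label{lower}
\bE_\delta A\cdot A\ge\kappa_n\delta^n\int\big(2\sigma\cdot A-N_{2\delta}W_F^*(\sigma)\big)\,d\bmu .
\end{equation}
We have $N_{2\delta}\le N_1$, and $N_{2\delta}\to1$ $\bmu$-a.e. By dominated convergence and \eqref{dual}, $\delta^{-n}\bE_\delta\to\kappa_n\bE_s$ whenever $\cS_1$ is dense in $\cS$. This is the case if $k=1$, if $N_1$ is bounded, or under the hypotheses of Lemma~\ref{l:dense}.

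For $k=1$, Lemma~\ref{l:stress}(i) and \eqref{dual} give
$$\bE_sA\cdot A=\max_t\big(2t\tr A-t^2m_2/Y\big)=Y(\tr A)^2/m_2 .$$
For $k=2$, take $B=\frac12(\tr A)I-A$, so that $\sigma^B$ has mean $A$. Inserting $t\sigma^B$, with a small fixed $t>0$, in \eqref{dual} and \eqref{lower} gives $\bE_sA\cdot A\ge c|A|^2$ and $\bE_\delta A\cdot A\ge c\delta|A|^2$. The choice $\varphi=0$ in \eqref{eff} gives $\bE_\delta A\cdot A\le C\delta|A|^2$.
\end{proof}

\section{Strong approximation of random mechanisms}\label{s:approx}

In this section and the next, $k=1$ and Assumption~\ref{a2} holds. Let $\mathcal M_L$ be the finite-dimensional space of mechanisms $r'$ that vanish at both ends of every edge not contained in $\Lambda_L$. Their differences are denoted by $\xi'$. Multiplying a mechanism by a cut-off function would stretch the edges, so we cut off a vector potential instead.

\begin{lemma}\label{l:approx}
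If $\xi$ is a random mechanism with $\bar A(\xi)=0$, then a.s.
$$\lim_{L\to\infty}L^{-d}\min_{r'\in\mathcal M_L}\sum_{e\subset\Lambda_L}\cB_e(\xi'_e-\xi_e)=0 .$$
\end{lemma}
\begin{proof}
\emph{Step 1: the potential.} Let $r$ be a mechanism with differences $\xi$, and let $U=r_v$ on $T_v$. By \eqref{coerc} we may normalise $r$ as in Lemma~\ref{l:sub}. Put $\bar u=r_v(v)$ on $T_v$. The normal component of $\bar u$ is continuous across the facets, so $\Div\bar u=0$. Moreover $|\bar u|\le|U|+M|\nabla_aU|$.

On a cube, every divergence-free field in $L^p$, $1<p<\infty$, is the divergence of a skew-symmetric field in $W^{1,p}$, with a linear bound \cite{CM}. By scaling, $\bar u=\Div\Psi$ in $\Lambda_{2L}$, where $\Psi$ is skew-symmetric and $L^{-1}\|\Psi\|_{L^{5/2}}+\|\nabla\Psi\|_{L^{5/2}}\le C\|\bar u\|_{L^{5/2}}$. Put
$$f=L^{-1}\big(|\bar u|+|\nabla_aU|+|\nabla\Psi|\big)+L^{-2}|\Psi| .$$
By Lemma~\ref{l:sub}, $\|f\|_{L^{5/2}(\Lambda_{2L})}=o(L^{2d/5})$. H\"older's inequality and the ergodic theorem give, for every moderate $M$,
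\begin{equation}\label{fsmall}
\int_{\Lambda_{2L}}Mf^2\,dx=o(L^d).
\end{equation}

\emph{Step 2: cut-off.} Fix $t\in(0,1/10)$; constants in this step and the next may depend on $t$. Let $0\le\phi\le1$ equal $1$ on $\Lambda_{(1-3t)L}$, be supported in $\Lambda_{(1-2t)L}$, and satisfy $|\nabla^j\phi|\le CL^{-j}$ for $j=1,2$. By \eqref{growth}, the clusters, edges and circumballs meeting $\Lambda_{2L}$ have diameters $o(L)$.

For each cluster meeting the support of $\nabla\phi$, let $\Psi_\cC$ be the mean of $\Psi$ on $B_\cC$, and put
$$\Xi_\cC=(\phi-\phi(x_\cC))\Psi-\big(\nabla\phi(x_\cC)\cdot(x-x_\cC)\big)\Psi_\cC,\qquad Z_\cC=\Psi\nabla\phi-\Psi_\cC\nabla\phi(x_\cC).$$
With sums over these clusters, define $w=\Div(\phi\Psi-\sum\theta_\cC\Xi_\cC)$. This field is divergence-free and has compact support. Since $\Div\Xi_\cC=(\phi-\phi(x_\cC))\bar u+Z_\cC$, we have $w=\tilde\phi\,\bar u+Z$, where
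$$\tilde\phi=\phi-\sum\theta_\cC(\phi-\phi(x_\cC)),\qquad Z=\Psi\nabla\phi-\sum(\theta_\cC Z_\cC+\Xi_\cC\nabla\theta_\cC).$$
Both $\tilde\phi$ and $Z$ are constant on the core of every cluster. Also $0\le\tilde\phi\le1$ and $|\nabla\tilde\phi|\le M/L$, and $\tilde\phi=1$ on $\Lambda_{(1-4t)L}$ for large $L$. To estimate $Z$, write
\begin{align*}
\Xi_\cC&=(\phi-\phi(x_\cC))(\Psi-\Psi_\cC)+\big(\phi-\phi(x_\cC)-\nabla\phi(x_\cC)\cdot(x-x_\cC)\big)\Psi_\cC,\\
Z_\cC&=(\Psi-\Psi_\cC)\nabla\phi+\Psi_\cC(\nabla\phi-\nabla\phi(x_\cC)).
\end{align*}
Taylor's formula and the Poincar\'e inequality on the ball $B_\cC$ give
$$\|\Xi_\cC\|_{H^1(B_\cC)}+\|Z_\cC\|_{H^1(B_\cC)}\le CD_\cC^2\|f\|_{L^2(B_\cC)} .$$
By Lemma~\ref{l:peierls}(ii) and \eqref{fsmall},
\begin{equation}\label{Zsmall}
\int|\nabla Z|^2dx\le\int_{\Lambda_{2L}}Mf^2\,dx=o(L^d).
\end{equation}

\emph{Step 3: the mechanism.} The field $w$ is $H^1$ in each simplex and has continuous normal component, so $\pi_vw$ is defined. Put
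$$r'_v(x)=\pi_vw+\tilde\phi(v)\nabla r_v\,(x-v).$$
By \eqref{RT} this is a mechanism. For large $L$ it vanishes at all vertices outside $\Lambda_{(1-t)L}$, so $r'\in\mathcal M_L$.

If $e=[v,v']$ is not active, then $\tilde\phi$ and $Z$ are constant on $e\cup T_v\cup T_{v'}$ by Lemma~\ref{l:peierls}(i). Hence $\xi'_e=\tilde\phi(v)\xi_e$ exactly. If $e$ is active, the two simplices are uniformly non-degenerate. Let $Z_v$ be the mean of $Z$ on $T_v$. The trace and Poincar\'e inequalities give
$$|\pi_vw-\tilde\phi(v)r_v(v)-Z_v|+|Z_{v'}-Z_v|\le C\big\|Mf+|\nabla Z|\big\|_{L^2(T_v\cup T_{v'})},$$
and the same with $v$ and $v'$ exchanged. The term $(\tilde\phi(v')-\tilde\phi(v))r_{v'}$ obeys the same bound. Active edges have length between $c$ and $2R$, so on them $\cB_e\le C|\cdot|^2$. By \eqref{fsmall} and \eqref{Zsmall},
$$\sum_{e\subset\Lambda_L}\cB_e\big(\xi'_e-\tilde\phi(v)\xi_e\big)=o(L^d).$$
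Finally, $\tilde\phi(v)=1$ unless the midpoint of $e$ lies outside $\Lambda_{(1-5t)L}$. The ergodic theorem gives
$$\limsup_{L\to\infty}L^{-d}\sum_{e\subset\Lambda_L}\cB_e(\xi'_e-\xi_e)\le10dt\,\langle\cB_e(\xi_e)\rangle .$$
Since $t$ is arbitrary, the lemma follows.
\end{proof}

\section{Derivation of the macroscopic bending tensor}\label{s:bend}

\begin{proof}[Proof of Theorem~\ref{t:bend}]
On trace-free matrices, $\bE_b$ is a quadratic form that is finite by Lemma~\ref{l:ref} and positive definite by \eqref{coerc}. Lemma~\ref{l:liminf} gives the lower bound. For the upper bound let $\tr A=0$, and let $\xi^0,H^0,u^0$ be as in Lemma~\ref{l:ref}. Put
$$X_L=\min_{r'\in\mathcal M_L}\sum_{e\subset\Lambda_L}\cB_e(\xi^0_e+\xi'_e).$$
Let $\xi$ be any random mechanism with $\bar A(\xi)=A$. Lemma~\ref{l:approx}, applied to $\xi-\xi^0$, and the ergodic theorem give $\limsup L^{-d}X_L\le\langle\cB_e(\xi_e)\rangle$ a.s. The choice $r'=0$ shows that $L^{-d}X_L$ is bounded in $L^2(\Omega)$, and hence uniformly integrable. Therefore
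\begin{equation}\label{XL}
\limsup_{L\to\infty}L^{-d}\,\EE X_L\le\bE_bA\cdot A .
\end{equation}

Now fix $L$ and a realisation, and let $r'$ attain $X_L$. For $e\subset\Lambda_L$, represent $\xi'_e$ by a smooth compactly supported curvature $H'$ such that $\int_eq(H^0+H')$ is arbitrarily close to $\cB_e(\xi^0_e+\xi'_e)$. On all other edges take $H'=0$. The rod field of $(r',H')$ vanishes near every edge not contained in $\Lambda_L$. So it agrees near $\Sigma$ with some $\psi\in C_c^\infty(\Lambda_L)$.

Near $\Sigma$, the field $u^0+\psi$ is the rod field of $(r^0+r',H^0+H')$. By \eqref{rodenergy},
$$\limsup_{\delta\to0}\,\inf_\psi\,\delta^{-d-1}\int_{\Lambda_L\cap G_\delta}W(\e(u^0+\psi))\,dx\le X_L+\sum_{e\cap\partial\Lambda_L\ne\emptyset}\int_eq(H^0)\,d\cH^1 .$$
The last sum has expectation at most $CL^{d-1}$. By Lemma~\ref{l:ref}, the choice $\psi=0$ bounds the infimum by an integrable variable independent of $\delta$. Lemma~\ref{l:loc} and Fatou's lemma give
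$$\limsup_{\delta\to0}\delta^{-d-1}\bE_\delta A\cdot A\le L^{-d}\,\EE X_L+C/L .$$
Letting $L\to\infty$ and using \eqref{XL} proves the upper bound.

It remains to treat the inverse. Let $A_\delta\to A$. If $\tr A\ne0$, then $\delta^{-d-1}\bE_\delta A_\delta\cdot A_\delta\to\infty$ by Theorem~\ref{t:stretch}(i). If $\tr A=0$, the lower limit is at least $\bE_bA\cdot A$ by Lemma~\ref{l:liminf}. Thus the forms $\delta^{-d-1}\bE_\delta$ are uniformly positive definite for small $\delta$. They $\Gamma$-converge to the form equal to $\bE_b$ on trace-free matrices and to $+\infty$ elsewhere. Hence, for every symmetric $B$,
$$\delta^{d+1}\bE_\delta^{-1}B\cdot B=\max_A\big(2B\cdot A-\delta^{-d-1}\bE_\delta A\cdot A\big)\longrightarrow\bE_b^{-1}\Pi B\cdot\Pi B .\qedhere$$
\end{proof}

\section{Macroscopic moduli of Poisson--Voronoi tissues}\label{s:poisson}

\begin{proof}[Proof of Theorem~\ref{t:poisson}]
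By scaling we may assume unit intensity. A point $z$ lies on the face generated by $x_0,\dots,x_n$ when $x_i=z+su_i$ with unit vectors $u_i$ and the ball $B(z,s)$ is empty. Let $\Delta$ be the $n$-volume of the simplex with vertices $u_0,\dots,u_n$. Then $a_F=s^n\Delta$, and the map $z\mapsto(|z-x_i|-|z-x_0|)_{i=1}^n$ has Jacobian $n!\,\Delta$. The Mecke formula and the coarea formula give
$$m_j=\frac{(d\kappa_d)^{n+1}}{n+1}\,\EE\Delta^{j+1}\int_0^\infty s^{(n+1)(d-1)+nj}e^{-\kappa_ds^d}\,ds ,$$
where the $u_i$ are now independent and uniform on the unit sphere. Consequently
$$m_0m_2=\frac{d^{2n}}{(n+1)^2}\,\Gamma\Big(n+1-\frac nd\Big)\Gamma\Big(n+1+\frac nd\Big)\,\EE\Delta\;\EE\Delta^3 .$$
For $n=1$ the moments of the chord length $\Delta$ are elementary. For $n=2$, Miles' formula \cite{Miles} for a random triangle inscribed in the unit sphere of $\R^3$ reads
$$\EE(2\Delta)^j=\frac{\Gamma(\frac{3j+5}2)}{\Gamma(j+\frac52)}\bigg(\frac{\Gamma(\frac32)}{\Gamma(\frac{j+3}2)}\bigg)^3\,\frac{\Gamma(\frac{j+2}2)\Gamma(\frac{j+3}2)}{\Gamma(\frac32)} .$$
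Using $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$ we obtain
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
(d,k)&\EE\Delta&\EE\Delta^3&m_0m_2\\\hline
(2,1)&4/\pi&32/(3\pi)&16/\pi\\
(3,1)&\pi/5&\pi/7&128\pi^3/(189\sqrt3)\\
(3,2)&4/3&16/5&256\pi/(45\sqrt3)
\end{array}$$

For $k=1$, Theorem~\ref{t:stretch} gives $K_\delta\sim Y\rho/(m_0m_2)$. Theorem~\ref{t:bend} shows that $\mu_\delta/\delta^{d+1}$ has a positive finite limit, and $\rho\sim\kappa_{d-1}m_0\delta^{d-1}$. In particular $\mu_\delta/K_\delta\to0$. Statements (i) and (ii) now follow from the usual relations between isotropic moduli.

For $k=2$, the limits exist and are positive by Theorem~\ref{t:stretch}(ii), and $m_0m_2=9/\gamma$. By isotropy, $n_F$ is uniformly distributed under both $\bmu$ and $a_F^2\bmu$. For trace-free $A$, the averages of $(\tr A_F)^2$ and $|A_F^D|^2$ over $n_F$ are $\frac2{15}|A|^2$ and $\frac25|A|^2$. The upper bounds in (iii) follow from \eqref{WF} by taking $\varphi=0$ in \eqref{Es}.

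For the lower bounds we use
$$W_F^*(\sigma)=\frac{1-\nu}{2Y}(\tr\sigma)^2+\frac{1+\nu}{Y}|\sigma^D|^2 ,$$
and the fact that $J_FBJ_F^T$ is $B_F$ rotated through a right angle in the plane of $F$. The stress $\sigma^I$ has mean $2I$, and $\int W_F^*(\sigma^I)\,d\bmu=2(1-\nu)m_2/Y$. For trace-free $A$, the stress $\sigma^{-A}$ has mean $A$, and $\int W_F^*(\sigma^{-A})\,d\bmu=(7+5\nu)m_2|A|^2/(15Y)$. Optimising over multiples of these stresses in \eqref{dual} gives
$$\bE_sI\cdot I\ge\frac{18Y}{(1-\nu)m_2},\qquad\bE_sA\cdot A\ge\frac{15Y|A|^2}{(7+5\nu)m_2} .$$
Dividing by $9m_0$ and $2m_0|A|^2$, respectively, proves (iii).
\end{proof}

\end{document}
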